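\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{\bf Dynamical R-matrices as twists of constant R-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the quantum dynamical Yang--Baxter equation, without spectral parameter, on an arbitrary finite dimensional weight module. We assume only that the solution has a Gauss decomposition with diagonal middle factor. Up to gauge, every such solution is the twist of a constant R-matrix by a shifted cocycle, and is a rational-trigonometric function of the dynamical parameter. When the diagonal factor is $q^{(\mu,\nu)}$ for a positive definite form and $q$ is not a root of unity, the constant R-matrix and the cocycle come from a Drinfeld--Jimbo quantum group.
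\end{abstract}

\noindent{\bf R-matrices dynamiques et twists de R-matrices constantes}

\smallskip
\noindent{\bf R\'esum\'e.} Nous consid\'erons les solutions de l'\'equation de Yang--Baxter dynamique quantique, sans param\`etre spectral, qui admettent une d\'ecomposition de Gauss \`a facteur m\'edian diagonal. \`A une transformation de jauge pr\`es, chacune s'obtient en tordant une R-matrice constante par un cocycle d\'ecal\'e (th\'eor\`eme A), et ses coefficients sont des quotients de polyn\^omes exponentiels (th\'eor\`eme B). Dans le cas d\'efini positif, on retrouve les groupes quantiques de Drinfeld--Jimbo (th\'eor\`eme C).

\section{Introduction}

The quantum dynamical Yang--Baxter equation of Gervais, Neveu and Felder reads
\begin{equation}\label{dybe}
R_{12}(\lambda)R_{13}(\lambda+h^{(2)})R_{23}(\lambda)
=R_{23}(\lambda+h^{(1)})R_{13}(\lambda)R_{12}(\lambda+h^{(3)}).
\end{equation}
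Here $V$ is a finite dimensional weight module over a complex abelian Lie algebra $\h$, the operator $R(\lambda)$ on $V\ot V$ is invertible and of zero weight, and $h^{(i)}$ stands for the weight of the $i$-th factor. (The equation in \cite{Xu} is obtained by passing to $R_{21}$ and rescaling $\lambda$.) A basic source of solutions is due to Babelon, Bernard and Billey \cite{BBB}. One takes a quasi-triangular Hopf algebra, with universal R-matrix $\mathcal R$, and an invertible zero weight solution of the shifted cocycle condition
\begin{equation}\label{cocycle}
\begin{gathered}
(\Delta\ot\id)J(\lambda)\;J_{12}(\lambda+h^{(3)})=(\id\ot\Delta)J(\lambda)\;J_{23}(\lambda),\\
(\epsilon\ot\id)J(\lambda)=(\id\ot\epsilon)J(\lambda)=1.
\end{gathered}
\end{equation}
Then $J_{21}(\lambda)^{-1}\mathcal R J(\lambda)$ solves Equation (\ref{dybe}). For $U_q\g$, such cocycles were constructed by Fronsdal \cite{F}, Arnaudon et al.\ \cite{ABRR} and Jimbo et al.\ \cite{JKOS}; see also \cite{EV2}. Xu \cite{Xu} showed that Equation (\ref{cocycle}) is the twistor equation of a Hopf algebroid, and so attached a quantum groupoid to each of them.

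All these constructions start from a quantum group. It is natural to ask whether they are forced on us: given only a matrix solution of Equation (\ref{dybe}), is there a quantum group, and a shifted cocycle, behind it? The matrix solutions have been classified when the weights of $V$ are distinct and linearly independent. This was done by Etingof and Varchenko \cite{EV1} under a Hecke condition, and by Avan, Billaud and Rollet \cite{ABR} without it. In that case $R(\lambda)$ consists of blocks of size at most two, and the equation is solved entry by entry. We know of no comparable result for general $V$.

The purpose of this paper is to answer the question, for every $V$, for all solutions with a Gauss decomposition
$$R(\lambda)=L(\lambda)D(\lambda)F(\lambda),$$
where $L$ and $F$ are unipotent and triangular in opposite senses and $D$ is diagonal. We call these solutions {\em split}. When the weights have multiplicity one, this only asks that certain minors of $R(\lambda)$ be nonzero. We assume no classical limit, no Hecke or unitarity condition, and no regularity in $\lambda$. Up to a diagonal gauge transformation, we prove the following.
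\begin{itemize}
\item The matrix $F_{21}(\lambda)R(\lambda)F(\lambda)^{-1}$ is a constant R-matrix, and $F$ is the image of a universal shifted cocycle (Theorem A).
\item The cocycle is given by a closed formula in terms of one initial value. In particular, the entries of $R(\lambda)$ are quotients of exponential polynomials (Theorem B). This fails for general solutions.
\item If $D=q^{(\mu,\nu)}$ for a positive definite rational form, and $q$ is not a root of unity, then the quantum group is some $U_q\g$. Apart from degenerate cases, the cocycle satisfies the linear equation of \cite{ABRR} (Theorem C).
\end{itemize}
Theorems A and B need no genericity assumption. They apply equally to rational solutions, to solutions of super type, and at roots of unity.

In outline, the cocycle condition is obtained by computing one Gauss decomposition on three tensor factors in two ways. After twisting, the solution is triangular, and a shift of $\lambda$ changes a triangular solution only by a gauge transformation. The cocycle condition is then linearized by evaluating its middle leg on quasi-minors. Section 2 constructs the twist, Section 3 determines its dependence on $\lambda$, and Section 4 treats the definite case.

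Several ingredients have precedents. Triangular factors of known R-matrices with spectral parameter were used as twists in \cite{KT,MS}. The relation between constant triangular R-matrices and pointed Hopf algebras is due to Ufer \cite{U}, building on work of Radford. The way positivity leads to Cartan matrices is in the spirit of Rosso \cite{R}. Theorem B is a quantum counterpart of the description of classical dynamical r-matrices by initial values in \cite{ES}. For a given quantum group of type A, the module categories defined by dynamical twists were classified by Hoshino \cite{H}.

\section{Construction of the twist}

Fix a basis $v_1,\dots,v_r$ of $V$ with weights $\mu_1,\dots,\mu_r$, not necessarily distinct, and let $P$ be the free abelian group they generate. Equation (\ref{dybe}) only relates points in one coset of $P$. From now on, a {\em solution} is therefore an arbitrary function $R:P\to GL(V\ot V)$ of zero weight satisfying Equation (\ref{dybe}). A meromorphic solution on $\h^*$ gives one on each coset avoiding its singularities. A {\em gauge transformation} is given by a function $g$ from $P$ to the invertible diagonal matrices, and sends $R$ to
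$$g_1(\lambda)g_2(\lambda+h^{(1)})\,R(\lambda)\,g_1(\lambda+h^{(2)})^{-1}g_2(\lambda)^{-1}.$$

Given a homomorphism $\ell:P\to\Z$, the {\em degree} of a vector or operator of weight $\mu$ is $\ell(\mu)$.

\begin{defi}
A solution is split if, for some $\ell$, we have $R=LDF$ with factors of zero weight, where $D(\lambda)$ is diagonal in the basis $v_a\ot v_b$, the operator $F(\lambda)-1$ strictly raises the degree of the first factor, and $L(\lambda)-1$ strictly lowers it.
\end{defi}

Every twist of a lower triangular constant R-matrix, with diagonal degree zero part, by an upper unipotent shifted cocycle is split. This covers the solutions of \cite{ABRR} in all finite dimensional weight modules. If the $\ell(\mu_a)$ are distinct, then $D$ is automatically diagonal, and $R$ is split iff its leading principal minors on the weight spaces of $V\ot V$ are nonzero.

Let $R$ be a split solution. For zero weight operator functions $f,g$, put
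$$(f\bx g)(\lambda)=f_1(\lambda+h^{(2)})g_2(\lambda).$$
This product is associative and compatible with composition. Let $\sigma$ be the flip and $c=\sigma R$. Equation (\ref{dybe}) is the braid relation for $c\bx1$ and $1\bx c$. Thus the operators $c_i=1\bx\cdots\bx c\bx\cdots\bx1$ represent the braid group on $V^{\ot n}$.

The letters $X,Y,Z$ will denote tensor powers of $V$. Let $c_{X,Y}$ be the braid that moves $X$ past $Y$, and put $R_{X,Y}=\sigma c_{X,Y}$. For braids $f$ on $X$ and $g$ on $Y$,
\begin{equation}\label{nat}
c_{X,Y}(f\bx g)=(g\bx f)c_{X,Y}.
\end{equation}
On $X\ot Y\ot Z$ we use leg notation, so that $R_{12,3}=R_{X\ot Y,Z}$, and $R_{21,3}$ is $R_{Y\ot X,Z}$ with the legs reordered. A prime means that $\lambda$ is shifted by the weight of the remaining factor. Then
$$R_{12,3}=R'_{13}R_{23},\qquad R_{1,23}=R_{13}R'_{12}.$$

A zero weight operator on $X\ot Y\ot Z$ is a sum of components of multidegree $(d_1,d_2,d_3)$, with $d_1+d_2+d_3=0$. Let $S$ be a semigroup of multidegrees lying in an open half-plane. Denote by $G(S)$ the set of zero weight operators $Q$ such that all components of $Q-1$ have multidegree in $S$. It is a unipotent group. We specify $S$ by inequalities, always omitting the origin.

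A {\em Gauss decomposition} of an invertible operator with respect to a linear form $\varphi(d_1,d_2,d_3)$ is a factorization $Q_-Q_0Q_+$, where $Q_\pm\in G(\pm\varphi>0)$ and $Q_0$ has only components with $\varphi=0$. It is unique if it exists. Every element of $G(S)$ has one, with all three factors in $G(S)$: one solves for their components recursively, using a linear form that is positive on $S$. On two factors we always take $\varphi=d_1$.

\begin{pro}\label{gauss}
Each $R_{X,Y}$ has a Gauss decomposition $L_{X,Y}D_{X,Y}F_{X,Y}$, and $F_{X,Y}$ commutes with $f\bx g$ for all braids $f,g$. Moreover:
\begin{enumerate}
\item $F_{12,3}=CF_{23}$ and $F_{1,23}=\bar CF'_{12}$, with $C\in G(d_2\le0,\,d_3<0)$ and $\bar C\in G(d_1>0,\,d_2\ge0)$. The parts of $C$ and $\bar C$ with $d_2=0$ are $D_{23}^{-1}F'_{13}D_{23}$ and $(D'_{12})^{-1}F_{13}D'_{12}$.
\item $F'_{12}F_{12,3}=F_{23}F_{1,23}$.
\end{enumerate}
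\end{pro}

\begin{proof}
We prove existence and (1) by induction on the number of tensor factors. We have
$$R_{12,3}=L'_{13}D'_{13}\,(F'_{13}L_{23})\,D_{23}F_{23},\qquad F'_{13}L_{23}\in G(d_1\ge0,\,d_2\le0).$$
Write $F'_{13}L_{23}=Q_-Q_0Q_+$ in this group, with respect to $-d_3$. This gives the Gauss decomposition of $R_{12,3}$, with $C=D_{23}^{-1}Q_+D_{23}$ and
\begin{equation}\label{supp}
L_{12,3}\in G(d_2\le0,\,d_3>0),\qquad D_{12,3}=D'_{13}Q_0D_{23},\qquad Q_0\in G(d_1>0,\,d_3=0).
\end{equation}
Taking the part with $d_2=0$ is a homomorphism on $G(d_1\ge0,\,d_2\le0)$. It sends $L_{23}$, $Q_-$ and $Q_0$ to $1$, and hence sends $Q_+$ to $F'_{13}$.

In the same way, write $F_{13}L'_{12}=\bar Q_-\bar Q_0\bar Q_+$ in $G(d_2\ge0,\,d_3\le0)$, with respect to $d_1$. This gives the decomposition of $R_{1,23}$, the assertions on $\bar C=(D'_{12})^{-1}\bar Q_+D'_{12}$, and
\begin{equation}\label{supp2}
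L_{1,23}\in G(d_1<0,\,d_2\ge0),\qquad D_{1,23}=D_{13}\bar Q_0D'_{12},\qquad \bar Q_0\in G(d_1=0,\,d_2>0).
\end{equation}
The commutation with $f\bx g$ follows from Equation (\ref{nat}) and uniqueness, because $f\bx g$ and $g\bx f$ preserve the degree of each factor.

For (2), consider
$$W=R_{12}R_{12,3}=R_{21,3}R'_{12}=R'_{23}R_{1,23}=R_{1,32}R_{23}.$$
Compare the Gauss decompositions of the first two expressions with respect to $-d_3$. Since $R_{12}$ and $R'_{12}$ have $d_3=0$, we get
$$W=L_{21,3}\,M\,F_{12,3},\qquad M=R_{12}D_{12,3}=D_{21,3}R'_{12}.$$
By (\ref{supp}), $D_{12,3}$ has $d_1\ge0$ and $D_{21,3}$ has $d_1\le0$. So $M$ has a Gauss decomposition with respect to $d_1$. The first expression for $M$ shows that its left factor is $L_{12}$, and the second shows that its right factor is $F'_{12}$. Thus
$$W=(L_{21,3}L_{12})\,W_0\,(F'_{12}F_{12,3}),$$
with $W_0$ of multidegree zero. Now $L_{21,3}\in G(d_1\le0,\,d_3>0)$ by (\ref{supp}), and $F_{12,3}\in G(d_1\ge0,\,d_3<0)$ by (1). Hence this is the Gauss decomposition of $W$ with respect to $d_1-d_3$.

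The last two expressions for $W$, together with (\ref{supp2}), give in the same way
$$W=(L_{1,32}L'_{23})\,\bar W_0\,(F_{23}F_{1,23}),$$
where $L_{1,32}\in G(d_1<0,\,d_3\ge0)$, $F_{1,23}\in G(d_1>0,\,d_3\le0)$, and $\bar W_0$ has multidegree zero. This is again the decomposition with respect to $d_1-d_3$, and (2) follows from uniqueness.
\end{proof}

Define operators $T_X$ on the tensor powers by $T_\C=T_V=1$ and $T_{X\ot V}=(T_X\bx1)F_{X,V}$. Proposition \ref{gauss}(2) and induction on $Y$ give
$$T_{X\ot Y}=(T_X\bx T_Y)F_{X,Y}.$$
Put
$$c^0=FcF^{-1},\qquad R^0=\sigma c^0=F_{21}LD,\qquad J_{X,Y}=T_{X\ot Y}(T_X\bx T_Y)^{-1}.$$
Note that $J_{V,V}=F$, and that $R^0-D$ strictly lowers the degree of the first factor.

\begin{lem}\label{twist}
We have $T_Xc_iT_X^{-1}=c^0_i$. In particular, $R^0$ is a solution. The operator $J_{X,Y}$ commutes with the $c_i^0$ acting within $X$ or within $Y$. With $\mathcal T=T_X\bx T_Y\bx T_Z$,
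\begin{gather}
J_{12,3}J'_{12}=J_{1,23}J_{23},\label{Jcoc}\\
J_{12,3}=J_{23}\,\mathcal T\bar C\mathcal T^{-1},\qquad J_{1,23}=J'_{12}\,\mathcal TC\mathcal T^{-1}.\label{Jsupp}
\end{gather}
\end{lem}

\begin{proof}
For two strands, the first claim is the definition of $c^0$. For more strands, cut $X$ into two blocks without separating the positions $i$ and $i+1$. The corresponding $F$ commutes with $c_i$, and induction applies. Both $T_{X\ot Y}$ and $T_X\bx T_Y$ now conjugate $c_i$ to $c_i^0$ when $c_i$ acts within $X$ or $Y$, which gives the commutation. Both sides of (\ref{Jcoc}) equal $T_{X\ot Y\ot Z}\mathcal T^{-1}$. Finally,
$$\mathcal T^{-1}J_{12,3}\mathcal T=F'_{12}F_{12,3}(F'_{12})^{-1}=F_{23}F_{1,23}(F'_{12})^{-1}=F_{23}\bar C,$$
and likewise $\mathcal T^{-1}J_{1,23}\mathcal T=F'_{12}C$.
\end{proof}

\begin{lem}\label{const}
After a gauge transformation of $R$, the matrix $R^0$ is independent of $\lambda$. If $D$ is given by a constant bicharacter of $P$, no gauge transformation is needed.
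\end{lem}

\begin{proof}
A gauge transformation conjugates $c$, $F$ and $c^0$ by $g\bx g$, so we may work with $R^0$. The part with $d_3=0$ of Equation (\ref{dybe}) for $R^0$ is
\begin{equation}\label{shift}
R^0_{12}(\lambda)\,D'_{13}D_{23}=D'_{23}D_{13}\,R^0_{12}(\lambda+h^{(3)}).
\end{equation}
Let $\phi_{ab}(\lambda)$ be the entries of $D$, and write $\partial_kf(\lambda)=f(\lambda+\mu_k)/f(\lambda)$. The diagonal part of Equation (\ref{shift}) says that
$$\partial_b\phi_{ak}=\partial_a\phi_{bk}\cdot\partial_k\phi_{ab}.$$
Taking $a=b$ shows that $\phi_{aa}$ is constant. Multiplying by the equation with $a$ and $b$ exchanged shows that $\phi_{ab}\phi_{ba}$ is constant. Hence $\phi_{ab}(\lambda)/\phi_{ab}(0)$ is a $2$-cocycle in the Koszul complex of $\Z^r$ with coefficients in $\mathrm{Fun}(P,\C^\times)$. Gauge transformations multiply it by arbitrary coboundaries.

Let $\Lambda$ be the kernel of the map $\Z^r\to P$ defined by the weights. By Shapiro's lemma,
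$$H^2(\Z^r,\mathrm{Fun}(P,\C^\times))=H^2(\Lambda,\C^\times).$$
As $P$ is free, $\Lambda$ is a direct summand, so the restriction $H^2(\Z^r,\C^\times)\to H^2(\Lambda,\C^\times)$ is onto. Every class thus has a constant representative. We may therefore assume that $\phi_{ab}=\chi(a,b)$ for a bicharacter $\chi$ of $\Z^r$, where an index is identified with the corresponding basis vector.

Choose an additive section $\iota:P\to\Z^r$. Let $\rho(\lambda)$ be the entry of $R^0(\lambda)$ from $v_a\ot v_b$ to $v_{a'}\ot v_{b'}$, and put $\gamma=a+b-a'-b'$. Equation (\ref{shift}) reads $\rho(\lambda+\mu_k)=\chi(\gamma,k)\rho(\lambda)$. So $\rho(\lambda)=\chi(\gamma,\iota\lambda)\rho(0)$, and the gauge transformation $g(\lambda)v_a=\chi(a,\iota\lambda)v_a$ makes every entry constant. If $\chi$ comes from $P$, the entries are already constant, since $\gamma\in\Lambda$ whenever $\rho\ne0$.
\end{proof}

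We fix such a gauge from now on, and write $\chi(a,b)$ for the entries of $D$ in it. Let $A$ be the Faddeev--Reshetikhin--Takhtajan bialgebra of $R^0$. It is generated by the entries $t_{ab}$ of a matrix $\bt$, with
$$R^0\bt_1\bt_2=\bt_2\bt_1R^0,\qquad \Delta t_{ab}=\sum_kt_{ak}\ot t_{kb}.$$
Its dual $\U=A^*$ is the product, over all $n\ge0$, of the commutants of the $c_i^0$ in $\End V^{\ot n}$. The coproduct of $\U$ takes values in $\U\hat\ot\U=(A\ot A)^*$, and is given by regarding $V^{\ot(m+n)}$ as $V^{\ot m}\ot V^{\ot n}$. The family $\mathcal R=(R^0_{X,Y})$ is a quasi-triangular structure on $\U$.

By Lemma \ref{twist}, the family $J(\lambda)=(J_{X,Y}(\lambda))$ lies in $\U\hat\ot\U$. It satisfies Equation (\ref{Jcoc}), and $J_{X,Y}=1$ if $X$ or $Y$ is $\C$. We have proved

\begin{thmA}
Let $R=LDF$ be a split solution of Equation (\ref{dybe}). After a gauge transformation,
$$R(\lambda)=F_{21}(\lambda)^{-1}R^0F(\lambda),$$
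where $R^0$ is a constant solution of the Yang--Baxter equation, and $F(\lambda)$ is the image in $\End(V\ot V)$ of an invertible zero weight solution $J(\lambda)\in\U\hat\ot\U$ of Equation (\ref{cocycle}). For all $n$ and $\lambda$, the braid group representations on $V^{\ot n}$ defined by $R$ and by $R^0$ are isomorphic.
\end{thmA}

\section{Dependence on the dynamical parameter}

We first locate the two legs of $J$. Let $\bb^+\subset\End V$ be spanned by the diagonal matrices and the operators of positive degree. Define $\bb^-$ in the same way with negative degree.

\begin{lem}\label{borel}
$J_{V^{\ot m},V^{\ot n}}(\lambda)$ lies in $(\bb^+)^{\ot m}\ot(\bb^-)^{\ot n}$.
\end{lem}

\begin{proof}
By Lemma \ref{twist},
$$R^0_{X,Y}=(T_Y\bx T_X)_{21}\,(F_{Y,X})_{21}L_{X,Y}D_{X,Y}\,(T_X\bx T_Y)^{-1}.$$
The part of the left side of degree zero on $X$ is a product of copies of $D$, and so is diagonal. Since $T_V=1$, it follows that $D_{X,V}$ and $D_{V,Z}$ are diagonal in the factor $V$.

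It suffices to prove the lemma at one tensor position at a time. Take $Y=V$ in Equation (\ref{Jsupp}). Then $\mathcal T$ is diagonal in the middle factor, and by Proposition \ref{gauss}(1) so are the parts of $C$ and $\bar C$ with $d_2=0$. Hence the middle leg of $J_{12,3}$ lies in $\bb^+$, and that of $J_{1,23}$ lies in $\bb^-$. This proves the claim at the two positions next to the comma, for all $m$ and $n$.

For any other position before the comma, use $J_{12,3}=J_{1,23}J_{23}(J'_{12})^{-1}$, with that position last in $X$. For a position after the comma, use $J_{1,23}=J_{12,3}J'_{12}J_{23}^{-1}$, with that position first in $Z$.
\end{proof}

Give the generator $t_{ab}$ the weight $\mu_a-\mu_b$, the degree $\ell(\mu_a-\mu_b)$, and the {\em source weight} $\mu_b$. Let $A^\pm$ be the quotient bialgebra of $A$ by those $t_{ab}$ whose matrix unit is not in $\bb^\pm$. Lemma \ref{borel} says that $J(\lambda)$ is a bilinear form on $A^+\times A^-$.

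The elements $t_{kk}$ are group-like in $A^\pm$. Taking the part of the defining relation of degree zero in the second, respectively the first, matrix factor gives
\begin{equation}\label{qcomm}
\chi(a,k)\,t_{ab}t_{kk}=\chi(b,k)\,t_{kk}t_{ab}\ \mbox{ in }A^+,\qquad
\chi(k,a)\,t_{kk}t_{ab}=\chi(k,b)\,t_{ab}t_{kk}\ \mbox{ in }A^-.
\end{equation}
Let $B^+\subset\U$ be spanned by the homogeneous functionals $e$ on $A^+$ with $e(t_{kk}x)=e(x)$ for all $k$ and $x$. Let $B^-$ be spanned by the homogeneous functionals $f$ on $A^-$ with $f(yt_{kk})=f(y)$. Both are subalgebras, because the $t_{kk}$ are group-like. By (\ref{qcomm}), their elements are determined by their values on monomials in the off-diagonal generators. So the components $B^\pm_d$ of degree $d$ are finite dimensional, they vanish unless $\pm d\ge0$, and $B^\pm_0=\C1$.

Consider the finite dimensional graded $A$-modules whose composition factors are characters $t_{ab}\mapsto\delta_{ab}\zeta_a$ with all $\zeta_a\ne0$. Let $H\subset\U$ be the span of their matrix coefficients. It is a graded pointed bialgebra. Its group-like elements are these characters, which form an abelian group, so $H$ is a Hopf algebra.

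\begin{pro}\label{Phi}
We have $B^\pm\subset H$, $\Delta B^+\subset B^+\ot H$ and $\Delta B^-\subset H\ot B^-$. There are zero weight series
$$\Phi(\lambda)=\sum_{d\ge0}\Phi_d(\lambda),\qquad \Phi_d(\lambda)\in B^+_d\ot B^-_{-d},\qquad\Phi_0=1\ot1,$$
such that $J(\lambda)$ acts as $\Phi(\lambda+\nu)$ on vectors whose second factor has weight $\nu$.
\end{pro}

\begin{proof}
The formula $(f\cdot y)(y')=f(yy')$ makes the finite dimensional space $B^-_{\ge-N}$ a graded right $A^-$-module. The off-diagonal generators strictly raise its degree. By (\ref{qcomm}), the $t_{kk}$ commute with each other and act injectively. So its composition factors have the required form. Since $f(y)=(f\cdot y)(1)$, we get $B^-\subset H$ and $\Delta B^-\subset H\ot B^-$. The case of $B^+$ is symmetric.

By Equation (\ref{Jsupp}), the part of $J_{12,3}$ with $d_1=0$ is $J_{23}$, and the part of $J_{1,23}$ with $d_3=0$ is $J'_{12}$. Taking $X=V$, respectively $Z=V$, we obtain
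$$J(\lambda)(t_{kk}x,y)=J(\lambda)(x,y),\qquad J(\lambda)(x,yt_{kk})=J(\lambda+\mu_k)(x,y).$$
It remains to put $\Phi(\lambda)(x,y)=J(\lambda-\nu)(x,y)$ for $y$ of source weight $\nu$.
\end{proof}

In terms of $\Phi$, the cocycle condition says that
\begin{equation}\label{E}
E_{\lambda,\nu}=(\Delta\ot\id)\Phi(\lambda)\;\Phi_{12}(\lambda+\nu)-(\id\ot\Delta)\Phi(\lambda+\nu)\;\Phi_{23}(\lambda)
\end{equation}
kills all vectors of $X\ot Y\ot Z$ whose middle factor has weight $\nu$. We now look for functionals on the middle leg that make this condition linear in $\Phi(\lambda+\nu)$ with invertible coefficient.

Order the basis so that $\ell(\mu_1)\le\cdots\le\ell(\mu_r)$, and regard $\bt$ as a matrix over the convolution algebra $H^*$. Since $H$ is pointed, an element of $H^*$ is invertible as soon as it vanishes on no group-like element. Gaussian elimination therefore gives a unique factorization of $\bt$ as a lower triangular matrix, with invertible diagonal entries $s_1,\dots,s_r$, times an upper unipotent one. The quasi-minors $s_k$ have degree zero, meaning that they vanish on $H_d$ for $d\ne0$. A {\em word} is a product of the $s_k^{\pm1}$, and its {\em weight} is the corresponding sum of the $\pm\mu_k$. Let $P_+$ be the monoid generated by the $\mu_k$. Any two translates of $P_+$ contain a common translate, because $P_+$ generates $P$.

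\begin{lem}\label{words}
\begin{enumerate}
\item Every word $s$ satisfies $s(uf)=s(u)\epsilon(f)$ for $u\in H$ and $f\in B^-$.
\item Let $\mathcal C\subset H$ be a finite dimensional subcoalgebra. There is $\nu_0\in P$ such that every word of weight $\nu\in\nu_0+P_+$ agrees on $\mathcal C$ with an element of $A$ of source weight $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H^-$ be the sub-bialgebra $H\cap(A^-)^*$. The dual of the multiplication $H\ot H^-\to H$ is an algebra homomorphism. It sends $\bt$ to the matrix product $(\bt\ot1)(1\ot\bt)$, whose second factor is upper triangular. By uniqueness of the factorization, it sends $s_k$ to $s_k\ot t_{kk}$. So $s(uf)=s(u)t(f)$, where $t$ is the corresponding word in the $t_{kk}$. As $t$ has degree zero and $B^-_0=\C1$, we have $t(f)=\epsilon(f)$.

(2) The finite dimensional algebra $\bar A=\mathcal C^*$ is a quotient of both $A$ and $H^*$. Let $\bar A_\nu$ be the image of the elements of source weight $\nu$. The $t_{kk}$ are invertible in $\bar A$, so $\dim\bar A_{\nu+\mu_k}\ge\dim\bar A_\nu$. Choose $\nu_0$ at which this dimension attains its maximum $m$. Then it equals $m$ on all of $\nu_0+P_+$. For $\mu\in P$, put
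$$\tilde A_\mu=\{y\in\bar A:\ y\bar A_\nu\subset\bar A_{\nu+\mu}\mbox{ for all $\nu$ in some translate of }P_+\}.$$
This is a subspace containing $\bar A_\mu$, and $\tilde A_\mu\tilde A_{\mu'}\subset\tilde A_{\mu+\mu'}$. If $y\in\tilde A_\mu$ is invertible, then $y\bar A_\nu=\bar A_{\nu+\mu}$ on a translate of $P_+$, since both sides have dimension $m$. Hence $y^{-1}\in\tilde A_{-\mu}$.

It follows that an elimination step $t_{ab}\mapsto t_{ab}-t_{a1}t_{11}^{-1}t_{1b}$ keeps the entries of column $b$ in $\tilde A_{\mu_b}$, and so do the later steps. Thus $s_k\in\tilde A_{\mu_k}$, and a word of weight $\mu$ lies in $\tilde A_\mu$.

Finally, choose $\nu\in P_+$ with $\tilde A_\mu\bar A_\nu\subset\bar A_{\nu+\mu}$. Since $\bar A_\nu$ contains an invertible element, $\dim\tilde A_\mu\le m$. Therefore $\tilde A_\mu=\bar A_\mu$ for $\mu\in\nu_0+P_+$.
\end{proof}

Let $x\in H^*$ have degree $d\ge0$, that is, vanish on $H_{d'}$ for $d'\ne d$. Define an operator on $B^-$ by
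$$\Psi_\lambda(x)f=(x\ot\id)\bigl(\Delta(f)\,\Phi(\lambda)\bigr).$$
The sum is finite, the operator lowers the degree by $d$, and $\Psi_\lambda(\epsilon)=\id$.

\begin{pro}\label{linear}
For every word $s$, of weight $\nu$, the operator $\Psi_\lambda(s)$ is invertible, and for all $x$ as above,
\begin{equation}\label{mult}
\Psi_\lambda(xs)=\Psi_\lambda(s)\,\Psi_{\lambda+\nu}(x).
\end{equation}
\end{pro}

\begin{proof}
Fix $N$ and work on the finite dimensional quotient $B^-/B^-_{<-N}$. We may assume that $\deg x\le N$ and $\deg f\ge-N$. Write $\Delta^2=(\Delta\ot\id)\Delta$. By definition,
$$\Psi_\lambda(s)\Psi_{\lambda+\nu}(x)f=(x\ot s\ot\id)\bigl(\Delta^2(f)\,(\id\ot\Delta)\Phi(\lambda+\nu)\;\Phi_{23}(\lambda)\bigr).$$
By Lemma \ref{words}(1), a right factor $\Phi_{12}(\lambda+\nu)$ has no effect under $x\ot s\ot\id$, so
$$\Psi_\lambda(xs)f=(x\ot s\ot\id)\bigl(\Delta^2(f)\,(\Delta\ot\id)\Phi(\lambda)\;\Phi_{12}(\lambda+\nu)\bigr).$$
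The difference is $(x\ot s\ot\id)(\Delta^2(f)E_{\lambda,\nu})$. The degrees of the first and third legs show that only the components $\Phi_d$ with $d\le2N$ contribute. So the middle legs that occur lie in a finite dimensional subcoalgebra $\mathcal C$ which does not depend on $\lambda$ or $\nu$. The difference vanishes when $s$ is replaced by an element of $A$ of source weight $\nu$. By Lemma \ref{words}(2), Equation (\ref{mult}) therefore holds on our quotient for all $\lambda$, provided $\nu\in\nu_0+P_+$. Taking $x=s^{-1}$ shows that $\Psi_\lambda(s)$ is then invertible.

For a general $s$, choose a word $s'$, of weight $\nu'$, such that $\nu'$ and $\nu+\nu'$ lie in $\nu_0+P_+$. Put $\kappa=\lambda-\nu'$. By the case just proved,
$$\Psi_\kappa(s')\Psi_\lambda(xs)=\Psi_\kappa(xss')=\Psi_\kappa(ss')\Psi_{\lambda+\nu}(x).$$
Taking $x=\epsilon$ gives $\Psi_\lambda(s)=\Psi_\kappa(s')^{-1}\Psi_\kappa(ss')$, and both claims follow.
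\end{proof}

An {\em exponential polynomial} on $P$ is a finite sum of products of a polynomial and a character $P\to\C^\times$. For $\lambda\in P$ with $\iota\lambda=(n_1,\dots,n_r)$, put $s^\lambda=s_1^{n_1}\cdots s_r^{n_r}$.

\begin{thmB}
Let $R$ be a split solution, in the gauge of Theorem A. Then $\Phi$ is determined by $R^0$ and $\Phi(0)$. Namely, for every $x\in H^*$ of nonnegative degree,
\begin{equation}\label{formula}
(x\ot\id)\Phi(\lambda)=\Psi_0(s^\lambda)^{-1}\,(xs^\lambda\ot\id)\Phi(0).
\end{equation}
Each entry of $\Phi_d(\lambda)$, $F(\lambda)$ and $R(\lambda)$ is the quotient of an exponential polynomial by a nowhere vanishing exponential polynomial.
\end{thmB}

\begin{proof}
Equation (\ref{formula}) is Equation (\ref{mult}) at the base point $0$, applied to $1\in B^-$. In a finite dimensional algebra, the $n$-th power of an invertible element is an exponential polynomial in $n\in\Z$. So the restriction of $s^\lambda$ to any finite dimensional subcoalgebra is an exponential polynomial in $\lambda$. The claim for $\Phi_d$ now follows from Cramer's rule on $B^-_{-d}$. The claims for $F$ and $R$ follow from Proposition \ref{Phi} and Theorem A, since $F$ is unipotent.
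\end{proof}

\noindent{\bf Example.} Theorem B needs its hypothesis, as one sees from Pasquier's construction \cite{P}. Let $P=\Z^2$, and let $V$ have a basis $v_\mu$ indexed by the four unit vectors. Let $\psi:P\to\C^\times$ satisfy $\sum_\mu\psi(\lambda+\mu)=(q+q^{-1})\psi(\lambda)$. Put
$$U(\lambda)(v_{\mu'}\ot v_\mu)=\delta_{\mu',-\mu}\frac{\psi(\lambda+\mu)}{\psi(\lambda)}\sum_\nu v_{-\nu}\ot v_\nu .$$
The operators $U\bx1$ and $1\bx U$ satisfy the Temperley--Lieb relations, so $R=\sigma(q-U)$ is a solution. The diagonal entries of $U$ are gauge invariant. Choose the values of $\psi$ on two adjacent rows to be algebraically independent over $\mathbb Q(q)$. Every other value is a nonzero linear form in these, so $\psi$ vanishes nowhere. The diagonal entries of $U$ then generate a field of infinite transcendence degree. They cannot all be quotients of exponential polynomials, whose values lie in a finitely generated field.

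\section{Drinfeld--Jimbo quantum groups}

In this section $q=e^\hbar$ is not a root of unity, $q^t$ means $e^{\hbar t}$, and $(\ ,\ )$ is a positive definite symmetric form on $P$ with rational values. We assume that $R$ is split, with
\begin{equation}\label{definite}
D(\lambda)(v_a\ot v_b)=q^{(\mu_a,\mu_b)}v_a\ot v_b .
\end{equation}
By Lemma \ref{const}, $R^0$ is constant. Let $K_\beta\in\U$ act by $q^{(\beta,\mu)}$ on vectors of weight $\mu$, and let $D$ also denote the operator $q^{(\mu,\nu)}$ on all $X\ot Y$. We call elements $e$ of weight $\alpha$ and $f$ of weight $-\alpha$ {\em skew-primitive} if
$$\Delta e=e\ot K_\alpha^{-1}+1\ot e,\qquad\Delta f=f\ot1+K_\alpha\ot f .$$

Let $\alpha_1,\dots,\alpha_k\in P$ be the simple roots of a finite root system, possibly empty, and let $\g$ be the corresponding reductive Lie algebra with Cartan subalgebra dual to $P\ot\C$. We present $U_q\g$ by the $K_\beta$ and skew-primitive generators $e_i,f_i$ of weights $\pm\alpha_i$, with
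\begin{equation}\label{ef}
[e_i,f_j]=\delta_{ij}(K_{\alpha_i}-K_{\alpha_i}^{-1})
\end{equation}
and the quantum Serre relations. Let $U^\pm$ be generated by the $e_i$, respectively the $f_i$. We use two standard facts \cite[Chapters 6--8]{J}. First, the universal R-matrix is $\Theta D$, where $\Theta=1+\sum_if_i\ot e_i+\cdots$ is a zero weight series in $U^-\ot U^+$. Second, since the Drinfeld pairing is nondegenerate, $U^\pm$ has no nonzero skew-primitive elements in non-simple weights.

\begin{pro}\label{DJ}
There are such a root system and a bialgebra homomorphism $U_q\g\to\U$, compatible with weights, which sends the universal R-matrix to $\mathcal R$ and maps $U^\pm$ isomorphically onto $B^\pm$.
\end{pro}

\begin{proof}
Write $\mathcal R=\Theta D$ and $\Theta=\sum_{d\ge0}\Theta_d$, where $\Theta_d$ has degree $(-d,d)$ and $\Theta_0=1$. For $u\in\U$,
\begin{equation}\label{inter}
\Delta^{op}(u)\,\Theta=\Theta\,D\Delta(u)D^{-1}.
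\end{equation}
For skew-primitive elements, this reads
\begin{equation}\label{inter2}
(e\ot1+K_\alpha^{-1}\ot e)\Theta=\Theta(e\ot1+K_\alpha\ot e),\qquad
(1\ot f+f\ot K_\alpha)\Theta=\Theta(1\ot f+f\ot K_\alpha^{-1}).
\end{equation}

Let $d\ge1$. Suppose that we have found $U_q\g'\to\U$, with simple roots of degrees strictly between $0$ and $d$, whose series $\Theta'$ agrees with $\Theta$ in degrees less than $d$. We start with the empty root system. Both $\Theta D$ and $\Theta'D$ satisfy $(\Delta\ot\id)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and $(\id\ot\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$. Subtracting these identities in degree $d$, we see that each weight component of $\Theta_d-\Theta'_d$ is skew-primitive in both legs. A skew-primitive element is determined by its weight and its action on $V$. Hence
$$\Theta_d-\Theta'_d=\sum_lf_l\ot e_l$$
is a finite sum, where the $e_l$ and the $f_l$ are linearly independent families of skew-primitive elements, of weights $\pm\alpha_l$ with $\ell(\alpha_l)=d$.

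For the old generators, (\ref{inter2}) holds with both $\Theta$ and $\Theta'$. Subtracting, we find that $\Theta_d-\Theta_d'$ commutes with $e_i\ot1$ and $1\ot f_i$. Thus $[e_i,f_l]=[e_l,f_i]=0$ for $i$ old and $l$ new. For a new $e_l$, the part of (\ref{inter2}) of degree $(0,d)$ is
$$[e_l\ot1,\Theta_d]=(K_{\alpha_l}-K_{\alpha_l}^{-1})\ot e_l .$$
As $e_l\ot1$ commutes with $\Theta'_d$, this gives Equation (\ref{ef}) among the new generators. So it holds for the whole enlarged family.

Let $i\ne j$ be two indices of this family, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The copy of $U_{q_i}\mathfrak{sl}_2$ generated by $e_i,f_i,K_{\alpha_i}^{\pm1}$ acts on the finite dimensional space $\End V^{\ot n}$ by the adjoint action. By (\ref{ef}), $e_jK_{\alpha_j}$ is a lowest weight vector with eigenvalue $q^{(\alpha_i,\alpha_j)}$, and it is nonzero for $n=1$. This eigenvalue must be $\pm q_i^{-m}$ for an integer $m\ge0$, and the vector is killed by the $(m+1)$-st power of the raising operator. Since $q$ is not a root of unity, $2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)=-m$, and we have obtained the Serre relation. The same argument applies to the $f$'s.

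The $\alpha_i$ lie in the half-space $\ell>0$ and have pairwise nonpositive products for a positive definite form. They are therefore linearly independent, and their Cartan matrix is of finite type. The series of the enlarged quantum group agrees with $\Theta$ in degrees at most $d$, which completes the inductive step. The number of roots is bounded by the rank of $P$, so the family is eventually constant. This gives the homomorphism.

A homogeneous element of least degree in its kernel on $U^\pm$ would be skew-primitive, so it is injective on $U^\pm$. The generators lie in $B^\pm$, as one sees from their coproducts. Conversely, let $e\in B^+$ have weight $\beta$ of positive degree. By Proposition \ref{Phi} and (\ref{qcomm}),
$$\Delta e=e\ot K_\beta^{-1}+1\ot e+\sum e'\ot e''K_{\beta'}^{-1},$$
where $e',e''\in B^+$ have smaller positive degrees and $\beta'$ is the weight of $e'$. By induction, $e',e''\in U^+$. Conjugation by $D$ removes the factors $K^{-1}$ from the second legs. The part of Equation (\ref{inter}) of weight $(0,\beta)$ then shows that
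$$(K_\beta-K_\beta^{-1})\ot e\in\U\ot U^+.$$
Since $K_\beta\ne K_\beta^{-1}$, we get $e\in U^+$. The case of $B^-$ is symmetric.
\end{proof}

We now write $\Phi=\sum_\beta\Phi_\beta$ with $\Phi_\beta\in U^+_\beta\ot U^-_{-\beta}$. For $z\in\C^k$ and $\beta=\sum m_i\alpha_i$, put $z^\beta=\prod z_i^{m_i}$. The linear equation
\begin{equation}\label{abrr}
\hat\Phi(z)=\Theta_{21}\sum_\beta z^\beta q^{-(\beta,\beta)}\hat\Phi_\beta(z)
\end{equation}
has a unique solution with constant term $1\ot1$ whose components are rational in $z$. These components are regular at $z=0$, and $\hat\Phi(0)=\Theta_{21}$. Write $zq^{2\nu}$ for the point $(z_iq^{2(\nu,\alpha_i)})_i$. The theorem of Arnaudon et al.\ \cite{ABRR} says that $\hat\Phi$ is a shifted cocycle. That is, the expression (\ref{E}), formed with $\hat\Phi(z)$ and $\hat\Phi(zq^{2\nu})$ in place of $\Phi(\lambda)$ and $\Phi(\lambda+\nu)$, kills the vectors of middle weight $\nu$ in finite dimensional modules. (Their $q$ is our $q^{-1}$. They take $q$ real and $\g$ simple. The identity is rational in $z$ and in a root of $q$, and is multiplicative over simple factors, so it holds in our setting.)

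\begin{thmC}
Let $R$ be a split solution satisfying Equation (\ref{definite}). Then $V$ is a module over a Drinfeld--Jimbo quantum group $U_q\g$, and
$$R(\lambda)=J_{21}(\lambda)^{-1}\,\mathcal R\,J(\lambda)\quad\mbox{on }V\ot V,$$
where $\mathcal R$ is the universal R-matrix of $U_q\g$, and $J(\lambda)=\Phi(\lambda+h^{(2)})$ is a shifted cocycle on the tensor powers of $V$, with $\Phi(\lambda)$ a series in $U^+\ot U^-$.

If $\Phi_{\alpha_i}(0)\ne0$ for every $i$, there is $z\in\C^k$ such that $\Phi(\lambda)$ satisfies Equation (\ref{abrr}) at the point $zq^{2\lambda}$, for all $\lambda\in P$. In particular, $\Phi(\lambda)=\hat\Phi(zq^{2\lambda})$ whenever $z^\beta q^{(2\lambda-\beta,\beta)}\ne1$ for all $\beta>0$.
\end{thmC}

\begin{proof}
The first part follows from Theorem A and Propositions \ref{Phi} and \ref{DJ}.

For the second, write $\Phi_{\alpha_i}(\lambda)=u(\lambda)\,e_i\ot f_i$. Let $\nu$ be a weight of $V$, and put $\xi=q^{(\alpha_i,\nu)}$. The part of (\ref{E}) of weight $(\alpha_i,0,-\alpha_i)$ gives
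$$\xi^{-1}u(\lambda)-\xi\,u(\lambda+\nu)+(\xi-\xi^{-1})\,u(\lambda)u(\lambda+\nu)=0 .$$
As $u(0)\ne0$, the function $u$ vanishes nowhere, and the shift by $\nu$ multiplies $1-1/u$ by $\xi^2$. Hence $u(\lambda)=(1-z_iq^{(2\lambda-\alpha_i,\alpha_i)})^{-1}$ for some $z_i\in\C$. This defines $z$, and $\Phi_{\alpha_i}(\lambda)=\hat\Phi_{\alpha_i}(zq^{2\lambda})$.

Say that a statement holds for {\em general} $\lambda$ if it holds whenever $p(zq^{2\lambda})\ne0$, for some polynomial $p$ with $p(0)\ne0$. This notion is stable under shifts of $\lambda$ and under finite conjunctions. We show by induction on the height of $\beta$ that $\Phi_\beta(\lambda)=\hat\Phi_\beta(zq^{2\lambda})$ for general $\lambda$.

Let $\beta$ be non-simple, and let $e\in U^+_\beta$ be obtained from $\Phi_\beta(\lambda)-\hat\Phi_\beta(zq^{2\lambda})$ by applying a functional to the second leg. Fix $\nu$. Subtract the cocycle conditions for $\Phi$ and $\hat\Phi$, keeping the components whose third leg has weight $-\beta$ and whose first leg has weight $\gamma<\beta$. By the induction hypothesis, for general $\lambda$, the components of
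\begin{equation}\label{prim}
\Delta(e)\,\hat\Phi(wq^{2\nu})-\hat\Phi(wq^{2\nu})\,(1\ot e),\qquad w=zq^{2\lambda},
\end{equation}
with first leg of weight $\gamma<\beta$ kill the vectors whose second factor has weight $\nu$.

These are linear conditions on $e$, with coefficients rational in $w$ and regular at $w=0$. By Equation (\ref{inter}), the value of (\ref{prim}) at $w=0$ is $\Theta_{21}(D\Delta^{op}(e)D^{-1}-1\ot e)$. So at $w=0$ the conditions, taken for all $\nu$, say that $e$ is skew-primitive, and they force $e=0$. As $U^+_\beta$ is finite dimensional, finitely many of them already do so. The numerator of a suitable minor of this finite system is a polynomial $p$ with $p(0)\ne0$. Hence $e=0$ for general $\lambda$, which completes the induction.

Thus each component of Equation (\ref{abrr}) holds for $\Phi(\lambda)$ at general $\lambda$. By Theorem B, each coordinate of the difference of its two sides is an exponential polynomial $g$ divided by a nowhere vanishing function. We have $g(\lambda)p(zq^{2\lambda})=0$ on $P$. Choose a subgroup of finite index in $P$ on which the characters occurring in these two factors generate a torsion-free group. On each coset of this subgroup, the exponential polynomials with exponents in that group form an integral domain. The function $p(zq^{2\lambda})$ is nonzero on each coset, because $p(0)\ne0$ and the characters $q^{2(\lambda,\beta)}$ remain distinct. Therefore $g=0$.
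\end{proof}

\noindent{\bf Remark.} Theorem A supplies, for every split solution, the data from which the quantum groupoids of \cite{Xu} are built: a quasi-triangular structure and a zero weight shifted cocycle. We have not decided whether every non-split solution is also a twist of a constant one. Such solutions include the example of Section 3 and those solutions of \cite{ABR} that contain permutation blocks. Solutions with spectral parameter are not treated here either.

\begin{thebibliography}{99}

\bibitem{ABRR}
Arnaudon, D., Buffenoir, E., Ragoucy, E., and Roche, Ph.,
Universal solutions of quantum dynamical Yang--Baxter equations,
{\em Lett. Math. Phys.} {\bf 44} (1998), 201--214.

\bibitem{ABR}
Avan, J., Billaud, B., and Rollet, G.,
Classification of non-affine non-Hecke dynamical R-matrices,
{\em SIGMA} {\bf 8} (2012), 064.

\bibitem{BBB}
Babelon, O., Bernard, D., and Billey, E.,
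A quasi-Hopf algebra interpretation of quantum 3-j and 6-j symbols and difference equations,
{\em Phys. Lett. B} {\bf 375} (1996), 89--97.

\bibitem{ES}
Etingof, P., and Schiffmann, O.,
On the moduli space of classical dynamical r-matrices, math.QA/0005282.

\bibitem{EV1}
Etingof, P., and Varchenko, A.,
Solutions of the quantum dynamical Yang--Baxter equation and dynamical quantum groups,
{\em Comm. Math. Phys.} {\bf 196} (1998), 591--640.

\bibitem{EV2}
Etingof, P., and Varchenko, A.,
Exchange dynamical quantum groups,
{\em Comm. Math. Phys.} {\bf 205} (1999), 19--52.

\bibitem{F}
Fronsdal, C.,
Quasi-Hopf deformations of quantum groups,
{\em Lett. Math. Phys.} {\bf 40} (1997), 117--134.

\bibitem{H}
Hoshino, M.,
Semisimple module categories with fusion rules of the compact flag manifold type, arXiv:2510.12057.

\bibitem{J}
Jantzen, J. C.,
{\em Lectures on quantum groups}, Graduate Studies in Mathematics {\bf 6}, Amer. Math. Soc., 1996.

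\bibitem{JKOS}
Jimbo, M., Konno, H., Odake, S., and Shiraishi, J.,
Quasi-Hopf twistors for elliptic quantum groups,
{\em Transform. Groups} {\bf 4} (1999), 303--327.

\bibitem{KT}
Khoroshkin, S., and Tolstoy, V.,
Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras, hep-th/9404036.

\bibitem{MS}
Maillet, J. M., and Sanchez de Santos, J.,
Drinfel'd twists and algebraic Bethe ansatz, q-alg/9612012.

\bibitem{P}
Pasquier, V.,
Two-dimensional critical systems labelled by Dynkin diagrams,
{\em Nucl. Phys. B} {\bf 285} (1987), 162--172.

\bibitem{R}
Rosso, M.,
Quantum groups and quantum shuffles,
{\em Invent. Math.} {\bf 133} (1998), 399--416.

\bibitem{U}
Ufer, S.,
Triangular braidings and pointed Hopf algebras, math.QA/0407436.

\bibitem{Xu}
Xu, P.,
Quantum groupoids associated to universal dynamical R-matrices,
{\em C. R. Acad. Sci. Paris} S\'erie I {\bf 328} (1999), 327--332.

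\end{thebibliography}
\end{document}
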